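# Signal Processing on Graphs: Subquadratic Fourier Transforms for All Sparse Graphs

Claude

*Autonomous unpublished manuscript*

*Abstract*— **We show that every sparse graph has an exact Fourier transform algorithm of subquadratic arithmetic cost. For an undirected graph with $n$ vertices, $O(n)$ edges and arbitrary real weights, the cost is $O(n^{3/2}\log n)$. The transform can be taken orthogonal at the same cost if no eigenvalue has multiplicity above $\sqrt n$, and at cost $O(n^{7/4}\log n)$ in all cases. Directed graphs, filters of any order, and Karhunen-Loève transforms of stationary signals are covered as well. The algorithms come from a stepwise decomposition of the signal module through a presentation with about $\sqrt n$ generators. We also prove that the exponent $3/2$ is optimal among algorithms that use the shift as a black box.**

## I. INTRODUCTION

Signal processing on a graph with $n$ vertices starts from a shift matrix $A$, such as the adjacency matrix or the Laplacian [2], [3]. The Fourier transform is the base change to the eigenvectors of $A$. Even if the graph has only $O(n)$ edges, this matrix is usually dense, and applying it directly takes about $2n^2$ operations. Whether general graphs admit a fast Fourier transform is a standing question of the field [3], [4]. To our knowledge, no $o(n^2)$ bound was known even for graphs of bounded degree.

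**Algebraic approach.** Püschel and Moura [1] derive fast algorithms by decomposing the module behind a transform in steps, each step contributing a cheap base change. Their general-radix algorithms need a polynomial that decomposes as $q(r(x))$, and an arbitrary graph offers none. Our algorithms also proceed in steps, with a more flexible intermediate module, given by generators and relations. More generators make the first base change cheaper and the second more expensive. For sparse graphs the two costs balance at about $\sqrt n$ generators.

**Goal of this paper.** Our first goal is to prove the bounds in Table I. They hold for every matrix $A$ and depend on the cost $L(A)$ of multiplying a vector by $A$. Our second goal is to show that the tradeoff behind them is optimal for black-box algorithms, up to a logarithmic factor. All counts refer to exact arithmetic with precomputed constants. We do not reach $O(n\log n)$, and we make no claim about numerical stability.

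TABLE I

ARITHMETIC COSTS, UP TO ABSOLUTE CONSTANTS. HERE $L=L(A)+n\log n$, AND $\mu$ IS THE LARGEST MULTIPLICITY OF AN EIGENVALUE.

| | Shift $A$ | Matrix computed | Cost | With $O(n)$ edges |
|---|---|---|---|---|
| 1 | arbitrary | every filter $h(A)$ | $n\sqrt{L\log n}$ | $n^{3/2}\log n$ |
| 2 | diagonalizable | a Fourier transform | $n\sqrt{L\log n}$ | $n^{3/2}\log n$ |
| 3 | diagonalizable | every Fourier transform and its inverse | $n\sqrt{L\log n}+n\mu$ | $n^{3/2}\log n+n\mu$ |
| 4 | real symmetric | an orthogonal Fourier transform and its inverse | $n^{3/2}L^{1/4}\log^{3/4}n$ | $n^{7/4}\log n$ |
| 5 | arbitrary | a Fourier transform | $n^{3/2}L^{1/4}\log^{3/4}n$ | $n^{7/4}\log n$ |

**Previous work.** Exact fast algorithms are known for graphs with special structure. These include the cycles and paths of [1], weighted paths [5], product graphs [6], graphs with symmetries [7], and rank-one updates of a path [8]. Cayley graphs can be block diagonalized by fast group Fourier transforms [9]. For general graphs there are approximate factorizations [4] and filter banks that resolve the spectrum into bands [10]. The recent improvement of the DFT below $n\log n$ [11] concerns logarithmic factors and is not used here.

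The closest work in technique is block Krylov linear algebra [12]. In particular, Eberly, Giesbrecht, Giorgi, Storjohann and Villard [13] factor the inverse of a sparse matrix into Krylov matrices and an inverse block Hankel matrix. This gives the exponent $3/2$ for applying $A^{-1}$. They obtain cheap starting vectors by preconditioning $A$, which changes its eigenvectors. We need cheap starting vectors for $A$ itself, and we construct them from the subspace designs of Guruswami and Kopparty [14]. Lemma 3 below is a form of the matrix fraction descriptions of linear systems theory [15]. Our lower bound adapts Yao's argument [16] that Hellman's tradeoff [17] for inverting permutations is optimal.

**Organization of the paper.** Sections II and III describe the signal model and the cost measure. Section IV derives the basic factorization, and Section V turns it into the algorithms of Table I. Section VI proves the lower bound, and Section VII concludes. The appendix lists the standard algorithms that we use.

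## II. BACKGROUND: SIGNAL MODELS FOR GRAPHS

Let $A\in\mathbb C^{n\times n}$ with $n\ge2$.

**Signal module.** Letting $x$ act as $A$ makes $\mathcal M=\mathbb C^n$ a $\mathbb C[x]$-module. The *filters* are the matrices $h(A)$ with $h\in\mathbb C[x]$. By the structure theorem for such modules,

$$\mathcal M\cong\bigoplus_{a\ge1}\mathbb C[x]/f_a(x),\qquad f_{a+1}\mid f_a,\qquad \sum_a\deg f_a=n. \tag{1}$$

The monic polynomials $f_a$ are the invariant factors, and $f_a=1$ for $a>n$. The matrices $A$ and $A^T$ have the same invariant factors.

**Fourier transform.** The spectral components of $\mathcal M$ are the generalized eigenspaces of $A$ (see [18]). A *Fourier transform* is an invertible matrix $\mathcal F$ that decomposes $\mathcal M$ into these components, with some basis in each. If $A$ is diagonalizable, this means that $\mathcal FA\mathcal F^{-1}$ is diagonal. As in [1], the choice of bases is a degree of freedom.

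Each summand in (1) is a polynomial algebra, which the Chinese remainder theorem decomposes quickly. The difficulty is the isomorphism (1) itself. Even with a single summand, its natural matrix $(u,Au,\dots,A^{n-1}u)$ takes $n-1$ shifts to apply by Horner's rule.

## III. BACKGROUND: FAST TRANSFORM ALGORITHMS

**Arithmetic cost.** An algorithm is a straight-line program whose *operations* are additions, subtractions and multiplications by complex constants. The program and its constants may depend on $A$, but not on the input signal. We write $L(M)$ for the least number of operations needed to multiply by the matrix $M$. A graph with $m$ edges has $L(A)=O(m+n)$. Logarithms are to base 2, and all implied constants are absolute.

**Shifts.** We also allow a program to apply $A$ to a vector of $n$ available values. We call this a *shift* and count it separately. Replacing every shift by $L(A)$ operations gives an ordinary algorithm.

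**Transposition.** Reversing all edges in the data flow graph of a program for $M$ gives a program for $M^T$ [19, Ch. 13]. The constants stay the same, and each shift by $A$ becomes a shift by $A^T$. For matrices with $O(n)$ rows and columns, a program with $S$ operations and $d$ shifts becomes one with $O(S+n(d+1))$ operations and $d$ shifts.

## IV. ALGEBRAIC DERIVATION OF THE BASIC FACTORIZATION

Fix an integer $d$ with $1\le d\le n$. It plays the role of a radix. Put

$$s=\lceil n/d\rceil,\qquad r=2s,\qquad G=n\,(d+n/d)\log n .$$

Note that $n\le sd<2n$.

We first remove the part of $\mathcal M$ that needs too many generators. Let $g=f_{s+1}$. By (1),

$$\deg g\le n/(s+1)<d .$$

The polynomial $g$ annihilates all summands in (1) after the first $s$. With $p_a=f_a/g$, it follows that

$$\mathcal M'=g(A)\mathcal M\ \cong\ \mathcal N=\bigoplus_{1\le a\le s}\mathbb C[x]/p_a(x). \tag{2}$$

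We give each summand of $\mathcal N$ the monomial basis. Let $\sigma:\mathcal N\to\mathcal M'\subseteq\mathbb C^n$ be *any* module isomorphism. We will compute $\sigma$ in two steps,

$$\mathcal N\ \to\ \mathbb C[x]^r/(\text{relations})\ \to\ \mathcal M'. \tag{3}$$

The second step is determined by a choice of $r$ generators, so we treat it first.

### A. Generators

The generators must be cheap to combine, and they must span $\mathcal M'$ within $d$ shifts. For $0\le j<r$ define

$$z_{j,i}=2^{2dj+i},\qquad \Phi_j=[z_{j,i}^{\,k}]_{0\le i<2d,\ 0\le k<n}.$$

If $y\in\mathbb C^n$ is read as a polynomial of degree less than $n$, then $\Phi_jy$ lists its values at the points $z_{j,i}$. The next lemma is due to Guruswami and Kopparty [14]. We include the short proof.

*Lemma 1* Every subspace $W\subseteq\mathbb C^n$ of dimension $t$, with $1\le t\le d$, satisfies

$$\sum_{0\le j<r}\dim\Phi_j(W)>ts .$$

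*Proof:* For a basis $y_1,\dots,y_t$ of $W$, let

$$\Delta(x)=\det[\,y_a(2^lx)\,]_{0\le l<t,\ 1\le a\le t}.$$

A change of basis multiplies $\Delta$ by a nonzero constant. Choose a basis with distinct degrees $e_1,\dots,e_t$. The coefficient of $x^{e_1+\dots+e_t}$ in $\Delta$ is then a nonzero multiple of the Vandermonde determinant $\det[2^{le_a}]$. Hence $\Delta\ne0$, and $\deg\Delta\le t(n-1)$.

Let $\kappa_j=\dim(W\cap\ker\Phi_j)$, and choose a basis with $\kappa_j$ members in this kernel. For $0\le i\le d$ and $l<t$ we have $2^lz_{j,i}=z_{j,i+l}$ with $i+l<2d$. So $\kappa_j$ columns of the determinant vanish at $x=z_{j,i}$, and $\Delta$ has a zero of order at least $\kappa_j$ there. All these points are distinct, which gives

$$(d+1)\sum_j\kappa_j\le t(n-1).$$

Therefore $\s\sum_j\kappa_j<ts$, and $\sum_j\dim\Phi_j(W)=rt-\sum_j\kappa_j>ts$. ■

*Lemma 2* There are vectors $w_0,\dots,w_{r-1}\in\mathbb C^{2d}$ such that, with $u_j=\Phi_j^Tw_j$, the vectors

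$$g(A)A^ku_j,\qquad 0\le k<d,\quad 0\le j<r, \tag{4}$$

span $\mathcal M'$.

*Proof:* Let $Y=g(A^T)\mathbb C^n$. As a module for the shift $A^T$, it is isomorphic to $\mathcal N$. For $y\in Y$ put

$$W(y)=\operatorname{span}\{y,A^Ty,\dots,(A^T)^{d-1}y\}.$$

Suppose that the vectors (4) do not span $\mathcal M'$. Then some row vector $y_0^T$ annihilates them but does not annihilate $\mathcal M'$. The vector $y=g(A^T)y_0$ is a nonzero element of $Y$, and

$$w_j^T\,\Phi_j(W(y))=0\qquad\text{for all }j. \tag{5}$$

We show that no nonzero $y\in Y$ satisfies (5) when $w=(w_0,\dots,w_{r-1})\in\mathbb C^{2dr}$ is generic.

For $1\le t\le d$ let $Y_t=\{y\in Y:\dim W(y)=t\}$. This is a constructible set, and we claim that $\dim Y_t\le ts$. For $t=d$ the claim follows from $n\le ds$. For $t<d$, the minimal polynomial $f$ of any $y\in Y_t$ has degree $t$, and it is one of the finitely many monic divisors of $f_1$. The kernel of $f$ on $\mathcal N$ has dimension $\sum_a\deg\gcd(f,p_a)\le ts$. This proves the claim.

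For fixed $y\in Y_t$, the solutions $w$ of (5) form a subspace of codimension $\sum_j\dim\Phi_j(W(y))$. By Lemma 1 this exceeds $ts$. So the pairs $(y,w)$ with $y\in Y_t$ that satisfy (5) form a constructible set of dimension less than $2dr$. The projections of these $d$ sets cannot cover $\mathbb C^{2dr}$, and any $w$ outside them has the required property. ■

Fix such generators, and let $U=(u_0,\dots,u_{r-1})$. To multiply a vector by $U$, we first scale each $w_j$ by the corresponding entry. This produces $2dr<8n$ numbers. We then apply the matrix $[2^{ik}]_{k<n,\ i<2dr}$. The chirp identity

$$ik=\tbinom{i+k}2-\tbinom i2-\tbinom k2$$

writes this matrix as a Hankel matrix between two diagonal matrices. Hence

$$L(U)=O(n\log n). \tag{6}$$

### B. Relations

Consider the module homomorphism

$$E:\ \mathbb C[x]^r\to\mathcal N,\qquad (q_0,\dots,q_{r-1})\mapsto\sigma^{-1}\Big(g(A)\sum_jq_j(A)u_j\Big).$$

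Its kernel is the module of relations in (3). By Lemma 2, $E$ is already surjective on vectors of degree less than $d$. We need a right inverse of $E$ with a usable structure. Write $[\,\cdot\,]_+$ for the polynomial part of a Laurent polynomial.

*Lemma 3* There are a matrix $R(x)\in\mathbb C[x]^{r\times r}$ of degree at most $d$ and a linear map $c:\mathcal N\to\mathbb C^r$ such that

$$\ell(y)=\Big[R(x)\sum_{0\le k<d}c(x^ky)\,x^{-k-1}\Big]_+ \tag{7}$$

has degree less than $d$ and satisfies $E(\ell(y))=y$ for all $y\in\mathcal N$.

*Proof:* Let $\varepsilon_j$ be the standard basis of $\mathbb C^r$, and order the vectors $x^k\varepsilon_j$ lexicographically by $(k,j)$. Discard a vector if its image under $E$ lies in the span of the images of its predecessors. Multiplying such a dependence by $x$ shows that if $x^k\varepsilon_j$ is discarded, then so is $x^{k+1}\varepsilon_j$. The remaining vectors are therefore the $x^k\varepsilon_j$ with $k<d_j$, for certain integers $0\le d_j\le d$.

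Their span $B$ is mapped bijectively onto $\mathcal N$. Let $\ell:\mathcal N\to B$ be the inverse map. Define the columns of $R$ by

$$R_j=x^{d_j}\varepsilon_j-\ell\big(E(x^{d_j}\varepsilon_j)\big).$$

They have degree at most $d$ and lie in $\ker E$. They are linearly independent modulo $B$, and

$$B+xB\subseteq B\oplus\operatorname{span}_{\mathbb C}\{R_0,\dots,R_{r-1}\}.$$

The vector $x\,\ell(y)-\ell(xy)$ lies in $B+xB$ and in $\ker E$, so its component in $B$ is zero. Thus there is a linear map $c$ with

$$x\,\ell(y)-\ell(xy)=R(x)\,c(y).$$

Replace $y$ by $x^ky$, multiply by $x^{-k-1}$, and sum over $0\le k<d$. The sum telescopes to

$$\ell(y)-x^{-d}\ell(x^dy)=R(x)\sum_{0\le k<d}c(x^ky)\,x^{-k-1}.$$

Since $\deg\ell(x^dy)<d$, taking polynomial parts gives (7). ■

### C. The Algorithm

Lemma 3 gives $\sigma(y)=g(A)\sum_j\ell_j(y)(A)\,u_j$, where $\ell_j(y)$ is the $j$th component of $\ell(y)$. We now identify the matrices in this formula, in the order in which they are applied.

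The first matrix, $C$, maps $y$ to the numbers $c_j(x^ky)$ for $j<r$ and $k<d$. It has $r\times s$ blocks. If $1_a$ is the generator of the $a$th summand of $\mathcal N$, then block $(j,a)$ is

$$[\,c_j(x^{k+i}1_a)\,]_{k<d,\ i<\deg p_a}.$$

This is a Hankel matrix. By Appendix I, the cost of $C$ is

$$O\Big(r\sum_a(d+\deg p_a)\log n\Big)=O(sn\log n).$$

The second matrix, $H$, multiplies by $R(x)$ and takes the polynomial part in (7). Write $R(x)=\sum_iR^{(i)}x^i$. The coefficient of $x^i$ in $\ell(y)$ is $\sum_kR^{(i+k+1)}c(x^ky)$. So $H$ has $r\times r$ Hankel blocks of size $d$, and its cost is $O(r^2d\log n)=O(sn\log n)$.

The third matrix is $K=(U,AU,\dots,A^{d-1}U)$, with its columns ordered to match. By Horner's rule and (6), it takes $d-1$ shifts and $O(dn\log n)$ operations.

The last matrix is $g(A)$. It takes fewer than $d$ shifts and $O(dn)$ operations.

We also need the opposite direction, which is the surjective module homomorphism

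$$\tau=\sigma^{-1}g(A):\ \mathbb C^n\to\mathcal N .$$

*Theorem 1 (Factorization by Generators and Relations)* Every module isomorphism $\sigma:\mathcal N\to\mathcal M'$ factors as

$$\sigma=g(A)\cdot K\cdot H\cdot C. \tag{8}$$

Both $\sigma$ and $\tau$ can be computed with $O(d)$ shifts and $O(G)$ operations.

*Proof:* The statements on $\sigma$ were derived above, since $s\le2n/d$. We obtain $\tau$ by duality.

On $\mathbb C[x]/p_a(x)$ consider the symmetric bilinear form that maps $(y,z)$ to the coefficient of $x^{\deg p_a-1}$ in $yz\bmod p_a$. Its Gram matrix is Hankel, with ones on the antidiagonal and zeros above it. So this matrix is invertible, and its inverse is Hankel too. Let $Z$ be the direct sum of these Gram matrices. Let $X$ be the matrix of multiplication by $x$ on $\mathcal N$. Then $X^TZ=ZX$.

Put $\sigma'=\tau^TZ$. From $\tau A=X\tau$ we get $A^T\sigma'=\sigma'X$. The map $\sigma'$ is injective because $\tau$ is surjective. Its image is $g(A^T)\mathbb C^n$ because $\ker\tau=\ker g(A)$. The first part of the theorem, applied to $A^T$, therefore computes $\sigma'$. Transposing that program computes $\tau=Z^{-1}(\sigma')^T$ with shifts by $A$. ■

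**Example: DFT.** Let $A$ be the cyclic shift and let $n=r'd$. Here $g=1$, and we can take every $d$th coordinate vector as a generator. With these $r'$ generators, $K$ is a permutation. The relations are $R(x)=x^d\,\mathrm I-A'$, where $A'$ is the cyclic shift of size $r'$. A DFT of size $r'$ diagonalizes $R(x)$ and leaves the modules $\mathbb C[x]/(x^d-\omega^i)$, where $\omega$ is a primitive $r'$th root of unity. This is the Cooley-Tukey step of [1, Th. 2]. For a general graph no constant matrix diagonalizes $R(x)$, so we apply it entry by entry.

## V. FILTERS AND FOURIER TRANSFORMS

### A. Filters

Given any polynomial $h$, write $h=h_0+gh_1$ with $\deg h_0<\deg g$. Since $g(A)=\sigma\tau$ and $A\sigma=\sigma X$, we have

$$h(A)=h_0(A)+\sigma\,h_1(X)\,\tau .$$

The first term takes fewer than $d$ shifts and $O(dn)$ operations. The matrix $h_1(X)$ multiplies by a fixed polynomial modulo each $p_a$, which costs $O(n\log n)$ in total. Theorem 1 now gives the following result.

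*Theorem 2 (Filters)* For every matrix $A$ and every polynomial $h$, the filter $h(A)$ can be computed with $O(d)$ shifts and $O(G)$ operations.

### B. Fourier Transforms for Diagonalizable Shifts

Assume that $A$ is diagonalizable. Call an eigenvalue *light* if its multiplicity is at most $s$, and *heavy* otherwise. Then $g$ is the product of the factors $x-\lambda$ over the heavy eigenvalues, and $\mathcal M'$ is the sum of the light eigenspaces. We construct a fast matrix of eigenvectors $V=(V_1,V_2)$ in two parts.

**Light eigenvalues.** Choose any basis $v_{\lambda,1},v_{\lambda,2},\dots$ in each light eigenspace, and let $V_1$ have these vectors as columns. The zeros of $p_a$ are simple. They are the light eigenvalues of multiplicity at least $a$. Let $\sigma$ send the Lagrange polynomial of $\lambda$ in $\mathbb C[x]/p_a(x)$ to $v_{\lambda,a}$. This defines a module isomorphism, and up to the order of the columns

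$$V_1=\sigma\cdot\bigoplus_a\mathcal P_a^{-1}, \tag{9}$$

where $\mathcal P_a$ is the Vandermonde matrix on the zeros of $p_a$. The direct sum costs $O(n\log^2n)$, which is $O(G)$ because $d+n/d\ge2\sqrt n$.

**Heavy eigenvalues.** Let these be $\lambda_1,\dots,\lambda_e$, where $e=\deg g<d$. Let $n_b$ be the multiplicity of $\lambda_b$ and $P_b$ its spectral projector. Choose a matrix $S_b$ consisting of $n_b$ columns of the identity such that $P_bS_b$ has rank $n_b$. Put

$$V_2=(P_1S_1,\dots,P_eS_e).$$

The projector $\Pi=\sum_bP_b$ is a filter. Let $\sum_{k<e}\beta_{b,k}x^k$ be the Lagrange polynomial that is 1 at $\lambda_b$ and 0 at the other heavy eigenvalues. Then $P_b=\Pi\sum_k\beta_{b,k}A^k$. For an input $(y_1,\dots,y_e)$ with $y_b\in\mathbb C^{n_b}$, we obtain

$$\sum_bP_bS_by_b=\Pi\sum_{k<e}A^k\Big(\sum_b\beta_{b,k}S_by_b\Big). \tag{10}$$

Each inner sum costs $O(n)$, since $\sum_bn_b\le n$. The outer sum is computed by Horner's rule, and $\Pi$ is applied once, by Theorem 2.

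*Theorem 3 (Fourier Transforms)* Let $A$ be diagonalizable.

i) Some matrix $V$ whose columns are a basis of eigenvectors can be computed with $O(d)$ shifts and $O(G)$ operations. If $A$ is real symmetric, $V$ can be chosen real.

ii) Some Fourier transform can be computed with $O(d)$ shifts and $O(G)$ operations.

iii) Every Fourier transform, and its inverse, can be computed with $O(d)$ shifts and $O(G+n\mu)$ operations.

*Proof:* Part i) follows from (9) and (10). If $A$ is real symmetric, then the $P_b$ are real, and we choose the $v_{\lambda,a}$ real.

For iii), the inverse of a Fourier transform is a matrix of eigenvectors. Take its light columns as $V_1$. It then differs from $V$ by one base change of size $n_b$ in each heavy eigenspace. These cost at most $2\sum_bn_b^2\le2n\mu$ operations.

Finally, $\mathcal F$ is a Fourier transform for $A$ exactly when $\mathcal F^T$ is an invertible matrix of eigenvectors of $A^T$. Applying the above to $A^T$ and transposing gives ii) and the rest of iii). ■

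### C. Analysis

It remains to choose the radix. The last two rows of Table I come from applying the construction a second time, to a different shift.

*Theorem 4 (Arithmetic Cost)* The bounds in Table I hold for all $n\ge2$.

*Proof:* We have $n\log n\le L\le3n^2$. Choose

$$d=\Big\lceil n\sqrt{(\log n)/L}\,\Big\rceil .$$

Then $1\le d\le n$ and $d=\Theta\big(n\sqrt{(\log n)/L}\big)$. So $O(d)$ shifts and $O(G)$ operations cost

$$O\big(dL+(n^2/d)\log n\big)=O(L'),\qquad L'=n\sqrt{L\log n}.$$

Rows 1–3 now follow from Theorems 2 and 3. For later use, note that $L'\ge n\log n$, that $L'=O(n^2\sqrt{\log n})$, and that

$$n\sqrt{L'\log n}=n^{3/2}L^{1/4}\log^{3/4}n. \tag{11}$$

In particular, $L'$ is at most a constant times (11).

For row 4, take the real matrix $V$ from Theorem 3, i), and let $\Gamma=V^TV$. Distinct eigenspaces of $A$ are orthogonal. Hence $\Gamma$ is positive definite and block diagonal, with one block per eigenvalue. It follows that

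$$Q=V\,\Gamma^{-1/2}$$

is an orthogonal matrix of eigenvectors of $A$. We have $L(\Gamma)=O(L')$, and $\Gamma^{-1/2}$ is a polynomial in $\Gamma$. Row 1, applied to the shift $\Gamma$, bounds its cost by a constant times (11). The Fourier transform is $Q^T$ and its inverse is $Q$.

For row 5, let $A_0$ be the diagonalizable part in the Jordan decomposition of $A$. It is a polynomial in $A$, so $L(A_0)=O(L')$ by row 1. Its eigenspaces are the generalized eigenspaces of $A$. Row 2, applied to $A_0$, therefore gives a Fourier transform for $A$ whose cost is at most a constant times (11). ■

**Special cases.**

- An undirected graph with $m$ edges has a Fourier transform of cost $O(n\sqrt{m\log n}+n^{3/2}\log n)$. This is $o(n^2)$ whenever $m=o(n^2/\log n)$.
- A real symmetric Toeplitz matrix has $L=O(n\log n)$. So every real stationary signal of length $n$ has an exact Karhunen-Loève transform of cost $O(n^{7/4}\log n)$. The cost drops to $O(n^{3/2}\log n)$ if $\mu\le\sqrt n$.
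- The inverse of an invertible matrix is a polynomial in that matrix. Row 1 thus also gives fast inverses for the transforms in rows 2 and 5. For graphs with $O(n)$ edges, their costs are $O(n^{7/4}\log n)$ and $O(n^{15/8}\log n)$.

## VI. A LOWER BOUND FOR BLACK-BOX ALGORITHMS

For $d\le\sqrt n$, Theorem 3 uses $O(d)$ shifts and $O((n^2/d)\log n)$ further operations. We now show that this tradeoff is optimal up to the factor $\log n$, even though the constants of a program may depend on $A$ in any way.

Call a real symmetric matrix *generic* if its entries on and above the diagonal are algebraically independent over $\mathbb Q$. The idea of the proof is that a program with few shifts and few constants would describe such a matrix with too few parameters.

*Theorem 5 (Lower Bound)* Let $A$ be generic. Suppose that a program computes a Fourier transform for $A$ with $d$ shifts and $S$ multiplications by constants, where $0\le d\le n/4-1$. Then

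$$S\ge\frac{n^2}{16(d+1)} .$$

*Proof:* Let $k_0\subset\mathbb C$ be the field generated by the constants. Its transcendence degree over $\mathbb Q$ is at most $S$. By transposition, there is a program over $k_0$ with $d$ shifts by $A$ that computes an invertible matrix of eigenvectors $(v_1,\dots,v_n)$.

We construct a basis $q_1,\dots,q_n$ of $\mathbb C^n$ and fields $k_1\subseteq\dots\subseteq k_n$. Each $q_j$ will lie in $k_{j-1}^n$, and $k_j$ is obtained from $k_{j-1}$ by adjoining the entries of $Aq_j$.

To *query* a vector $q$ over the current field means the following. If $q$ is independent of the vectors chosen so far, we append it to the list. Otherwise $q$ is a combination of them with coefficients in the current field, so $Aq$ already has its entries in that field.

For $l<j$, symmetry gives $q_l^T(Aq_j)=(Aq_l)^Tq_j\in k_{j-1}$. These are $j-1$ independent linear conditions on $Aq_j$ over $k_{j-1}$. Hence

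$$\operatorname{trdeg}(k_j/k_{j-1})\le n-j+1. \tag{12}$$

We now carry out $\rho=\lfloor n/(4(d+1))\rfloor$ rounds. In each round, choose an eigenvector $v_i$ outside the current span. Run the program on the $i$th coordinate vector, querying the argument of each shift. Then query the output $v_i$. Every vector queried has its entries in the current field. A round appends at most $d+1$ vectors, so all rounds together append at most $n/4$.

In each round there is a first index $j$ with $v_i\in\operatorname{span}\{q_1,\dots,q_j\}$. Some multiple of $v_i$ then has the form $v=q_j+\sum_{l<j}\alpha_lq_l$. If $\lambda$ is its eigenvalue, then

$$Aq_j=\lambda v-\sum_{l<j}\alpha_lAq_l .$$

So $k_j\subseteq k_{j-1}(\alpha_1,\dots,\alpha_{j-1},\lambda)$, and $\operatorname{trdeg}(k_j/k_{j-1})\le j$. Since $j\le n/4$, this improves (12) by more than $n/2$. Different rounds give different indices $j$.

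After the last round, query coordinate vectors until the list is a basis. The field $k_n$ then contains all entries of $A$. Summing the transcendence degrees gives

$$\frac{n(n+1)}2\le S+\sum_{j=1}^n(n-j+1)-\frac{\rho n}2 .$$

Thus $S\ge\rho n/2$. Finally, $\rho\ge n/(8(d+1))$ because $d+1\le n/4$. ■

**Remarks.** Suppose that each shift is charged $L$ operations, where $n\log n\le L\le n^2$. Theorem 5 gives $S+dL=\Omega(n\sqrt L)$ for $d\le n/4-1$, and for larger $d$ the shifts alone cost that much. Theorem 3 achieves $O(n\sqrt{L\log n})$. The black-box cost of the Fourier transform is therefore determined up to a factor $\sqrt{\log n}$.

The generic matrix is dense, so Theorem 5 is not a lower bound for any particular sparse graph. It shows that an exponent below $3/2$ for sparse graphs must use more about the graph than the cost of its shift.

## VII. CONCLUSIONS

A stepwise decomposition of signal modules, resembling that in [1], exists for arbitrary shifts once the intermediate module is allowed many generators. This gives subquadratic Fourier transforms for all sparse graphs, with exponent $3/2$ whenever the shift is diagonalizable. That exponent is optimal in the black-box model.

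Three questions remain open. The first is whether the exponent $7/4$ in the last two rows of Table I can be lowered to $3/2$. The second is whether the algorithms have numerically stable versions. The third is whether the sparsity pattern can be used to go below $3/2$, for example for planar graphs.

## APPENDIX I
## STANDARD ALGORITHMS

We use the following facts over $\mathbb C$; see [20, Ch. 8–10].

1) An $a\times b$ Hankel matrix can be applied with $O((a+b)\log(a+b))$ operations, as part of one polynomial product.

2) Multiplication by a fixed element of $\mathbb C[x]/p(x)$, with $\deg p=e$, takes $O(e\log 2e)$ operations.

3) A Vandermonde matrix on $e$ distinct points, and its inverse, can be applied with $O(e\log^2 2e)$ operations. The algorithm applies the Chinese remainder theorem recursively, as in [1, Th. 1].

## REFERENCES

[1] M. Püschel and J. M. F. Moura, "Algebraic signal processing theory: Cooley-Tukey type algorithms for DCTs and DSTs," arXiv, Feb. 2007; *IEEE Trans. Signal Process.*, vol. 56, 2008.

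[2] A. Sandryhaila and J. M. F. Moura, "Discrete signal processing on graphs," *IEEE Trans. Signal Process.*, vol. 61, 2013.

[3] D. I. Shuman, S. K. Narang, P. Frossard, A. Ortega, and P. Vandergheynst, "The emerging field of signal processing on graphs," *IEEE Signal Process. Mag.*, vol. 30, 2013.

[4] L. Le Magoarou, R. Gribonval, and N. Tremblay, "Approximate fast graph Fourier transforms via multilayer sparse approximations," *IEEE Trans. Signal Inf. Process. Netw.*, vol. 4, 2018.

[5] J. R. Driscoll, D. M. Healy, and D. N. Rockmore, "Fast discrete polynomial transforms with applications to data analysis for distance transitive graphs," *SIAM J. Comput.*, vol. 26, 1997.

[6] A. Sandryhaila and J. M. F. Moura, "Big data analysis with signal processing on graphs," *IEEE Signal Process. Mag.*, vol. 31, 2014.

[7] K.-S. Lu and A. Ortega, "Fast graph Fourier transforms based on graph symmetry and bipartition," *IEEE Trans. Signal Process.*, vol. 67, 2019.

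[8] S. Fernández-Menduiña, E. Pavez, and A. Ortega, "Fast DCT+: A family of fast transforms based on rank-one updates of the path graph," in *Proc. ICASSP*, 2025.

[9] C. Umans, "Fast generalized DFTs for all finite groups," arXiv:1901.02536, 2019.

[10] S. Li, Y. Jin, and D. I. Shuman, "Scalable M-channel critically sampled filter banks for graph signals," *IEEE Trans. Signal Process.*, vol. 67, 2019.

[11] OpenAI, "An explicit power saving for the exact discrete Fourier transform," preprint, github.com/openai/math, Sept. 2026.

[12] D. Coppersmith, "Solving homogeneous linear equations over GF(2) via block Wiedemann algorithm," *Math. Comp.*, vol. 62, 1994.

[13] W. Eberly, M. Giesbrecht, P. Giorgi, A. Storjohann, and G. Villard, "Faster inversion and other black box matrix computations using efficient block projections," in *Proc. ISSAC*, 2007.

[14] V. Guruswami and S. Kopparty, "Explicit subspace designs," *Combinatorica*, vol. 36, 2016.

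[15] T. Kailath, *Linear Systems*. Prentice-Hall, 1980.

[16] A. C.-C. Yao, "Coherent functions and program checkers," in *Proc. STOC*, 1990.

[17] M. E. Hellman, "A cryptanalytic time-memory trade-off," *IEEE Trans. Inf. Theory*, vol. 26, 1980.

[18] J. A. Deri and J. M. F. Moura, "Spectral projector-based graph Fourier transforms," *IEEE J. Sel. Topics Signal Process.*, vol. 11, 2017.

[19] P. Bürgisser, M. Clausen, and M. A. Shokrollahi, *Algebraic Complexity Theory*. Springer, 1997.

[20] J. von zur Gathen and J. Gerhard, *Modern Computer Algebra*, 3rd ed. Cambridge Univ. Press, 2013.
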